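# Slice closures of order-3 languages and polynomial counting properties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciobanu and Zetzsche showed that the smallest slice containing the Parikh image of an indexed language is computable. Indexed languages form order 2 of the hierarchy of higher-order languages, and they asked whether their theorem extends further.

We prove that it holds at order 3, for safe and unsafe grammars, and even when one counts scattered subwords instead of letters. The order is optimal, since computability fails for safe grammars of order 4.

We give two applications of the method. First, it is decidable whether a polynomial vanishes on the Parikh image of an order-3 language. This had been left open already for indexed languages. Second, it is decidable whether a weighted automaton over $\mathbb Q$ vanishes on an indexed language.

## 1 Introduction

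Higher-order grammars, or nondeterministic higher-order recursion schemes, are grammars whose nonterminals take functions as arguments. Orders 0, 1 and 2 give the regular, context-free and indexed languages [1, 9]. Order 3 is strictly more expressive: it contains $\{a^{2^{2^n}}\mid n\ge0\}$, which grows too fast to be indexed [13]. Much of the classical theory assumes a syntactic restriction called *safety*. We do not assume it unless we say so.

**Counting properties.** Regular properties of recursion schemes are decidable at every order [19], but exact counting is difficult already at order 2. For an indexed language, it is undecidable whether some word has equally many $a$'s and $b$'s [24], and whether all words are well-bracketed [14, 22]. Kobayashi [14] asked whether one can decide

$$L\subseteq\{w\in\{a,b\}^*\mid |w|_a=|w|_b\}.\tag{1}$$

**Slices.** A set $K\subseteq\mathbb N^k$ is a *slice* [10] if $u,u+v,u+w\in K$ with $v,w\in\mathbb N^k$ implies $u+v+w\in K$. The least slice containing a set $K$ is its *slice closure* $\mathcal S^\omega(K)$. Ciobanu and Zetzsche [7, Theorem 1] proved that $\mathcal S^\omega(\Psi(L))$ is effectively semilinear for indexed $L$, where $\Psi$ is the Parikh map. This decides (1) at order 2. They asked whether these results hold at orders $\ge3$, what their complexity is, and whether one can check polynomial equations on $\Psi(L)$.

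**Beyond order 2.** The closest positive result we know is due to Sénizergues [21]. He decides equality of number sequences computed by strongly deterministic pushdown automata of level 3, by characterizing them through polynomial recurrences. That setting is safe, and two copies of a subcomputation produce the same output. In a grammar, copies of an argument make independent choices. On the negative side, Xiao and Sun [23] recently proved that tree equivalence is undecidable for safe deterministic schemes of order 4.

### Contribution

Throughout, "order $n$" means order at most $n$, and languages are given by grammars. Our main result is the following.

**Theorem 1.** *For every order-3 language $L$, the slice closure $\mathcal S^\omega(\Psi(L))$ is effectively semilinear.*

We prove a more general statement. Let $\binom wu$ be the number of occurrences of $u$ as a scattered subword of $w$. For $d\ge1$, let $\Psi_d(w)$ be the vector of all $\binom wu$ with $1\le|u|\le d$. Thus $\Psi_1=\Psi$.

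**Theorem 2.** *Given an order-3 language $L$ and $d\ge1$, one can compute a semilinear representation of $\mathcal S^\omega(\Psi_d(L))$.*

Polynomials in subword counts are affine functions of $\Psi_d$ for large $d$. This answers the question of [7] on polynomial equations, one order higher than it was asked.

**Corollary 3.** *Given an order-3 language $L$, words $u_1,\dots,u_m$ and $p\in\mathbb Q[X_1,\dots,X_m]$, it is decidable whether $p\big(\binom w{u_1},\dots,\binom w{u_m}\big)=0$ for all $w\in L$. In particular, (1) is decidable at order 3.*

For indexed languages we can handle more functions. A *weighted automaton* consists of vectors $\alpha,\beta\in\mathbb Q^n$ and a monoid morphism $\mu\colon\Sigma^*\to\mathbb Q^{n\times n}$. It maps $w$ to $\alpha^\top\mu(w)\beta$.

**Theorem 4.** *It is decidable whether a given weighted automaton vanishes on a given indexed language.*

In contrast, the Zariski closure of $\mu(L)$ is not computable for indexed $L$ [2]. Theorem 4 also decides whether two word morphisms agree on an indexed language: read their outputs as numerals with nonzero digits, and subtract. The context-free case is due to Culik and Salomaa [8].

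### Limits

The orders in all these results are optimal.

**Theorem 5.**

- (a) *Inclusion (1) is undecidable for safe grammars of order 4. Hence their slice closures are not computable.*
- (b) *For a fixed weighted automaton of dimension 2, it is undecidable whether it vanishes on a given safe order-3 language.*
- (c) *Inclusion (1) for safe grammars of order 3 has no primitive recursive algorithm. Hence neither does Theorem 1.*

We do not claim part (a) as new in substance. It follows from the construction of Xiao and Sun [23] by turning its branching into nondeterministic choice and printing both of its numerals. We include a short proof that also yields (b). Part (c) transfers a lower bound of Benedikt, Duff, Sharad and Worrell [4].

### Key ingredients

The algorithm of [7] saturates slices of Parikh images of sentential forms. We instead separate the problem into two parts.

**Affine hulls.** By a theorem of Asada and Kobayashi [3], we may work with tree grammars of order 2. Their nonterminals take nondeterministic first-order functions as arguments. The main observation is that, up to affine hulls, each such function is described by a bounded number of rational coefficients. We treat these coefficients as indeterminates and saturate modules over a polynomial ring.

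Termination through Hilbert's Basis Theorem is a well-known technique [4, 6, 17, 20, 21]. Indeterminate coefficients and finite-dimensional procedure summaries appear in the work of Müller-Olm and Seidl on first-order programs [17, 18]. The step we add is the bounded description of nondeterministic function arguments in Lemma 12.

**From affine hulls to slices.** For every slice, there is a finite partition of $\mathbb N^k$ by threshold and modulo conditions such that, on each part, the slice is defined by affine equations. These conditions are regular on words, so affine hulls suffice to certify a candidate for the slice closure.

### Organization

Section 2 fixes notation. Section 3 computes affine hulls and proves Corollary 3 and Theorem 4. Section 4 proves Theorems 1 and 2, and Section 5 proves Theorem 5.

## 2 Basic notions: Slices and higher-order grammars

**Subword counts.** We put $\binom w\varepsilon=1$ and use two classical identities [15, Chapter 6]:

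$$\binom{vw}{u}=\sum_{u=u'u''}\binom v{u'}\binom w{u''},\tag{2}$$

$$\binom wu\binom wv=\sum_{|z|\le|u|+|v|}c^z_{u,v}\binom wz.\tag{3}$$

Here $c^z_{u,v}$ counts the pairs of an occurrence of $u$ and an occurrence of $v$ in $z$ that together cover $z$. Identity (3) follows by grouping pairs of occurrences in $w$ by their union.

**Affine hulls.** We write $\operatorname{aff}X$ for the affine hull of $X$ over $\mathbb Q$, with $\operatorname{aff}\emptyset=\emptyset$. A map is *multi-affine* if it is affine in each argument when the others are fixed. For such a map $f$, expanding one argument at a time gives

$$\operatorname{aff}f(X_1\times\dots\times X_r)=\operatorname{aff}f(\operatorname{aff}X_1\times\dots\times\operatorname{aff}X_r).\tag{4}$$

**Slices.** The semilinear subsets of $\mathbb N^k$ are, effectively, those definable in Presburger arithmetic. In particular, inclusion between them is decidable. We need two known facts.

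**Theorem 6.**

- (i) (Eilenberg and Schützenberger [10, Corollary 12.3].) *Every ascending chain of slices in $\mathbb N^k$ is eventually constant.*
- (ii) ([7, Section 3.3], following Grabowski [12].) *From a semilinear set $E$, one can compute a semilinear representation of $\mathcal S^\omega(E)$.*

**Higher-order grammars.** Types are built from $o$ using $\to$, with $\operatorname{ord}(o)=0$ and $\operatorname{ord}(\sigma\to\tau)=\max(\operatorname{ord}(\sigma)+1,\operatorname{ord}(\tau))$. We write $\sigma^r\to\tau$ for $\sigma\to\dots\to\sigma\to\tau$ with $r$ copies of $\sigma$. The types of order at most 1 are the types $o^r\to o$ with $r\ge0$.

A *grammar* $G$ has finitely many ranked terminals, typed nonterminals and rules, and a start symbol $S:o$. A terminal of rank $r$ has type $o^r\to o$. Rules have the form $F\,x_1\cdots x_m\to t$, where both sides have type $o$ and $t$ is built by application from terminals, nonterminals and the parameters $x_j$. A derivation step replaces a subterm $F\,s_1\cdots s_m$ that has only terminals above it by $t[\bar x:=\bar s]$. The *tree language* $\mathsf T(G)$ consists of the finite terminal trees derivable from $S$. The *order* of $G$ is the maximal order of a nonterminal.

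In a *word grammar*, the terminals are the letters of $\Sigma$, with rank 1, and an end marker $\mathsf e$ of rank 0. We read $a_1(\cdots(a_n\,\mathsf e))$ as $a_1\cdots a_n$. An *order-$n$ language* is the language of a word grammar of order $n$.

A grammar is *safe* if two conditions hold. First, in all its types, the arguments are listed in nonincreasing order. Second, each subterm $s$ in argument position in a rule contains only parameters of order at least $\operatorname{ord}(s)$.

**Theorem 7** (Asada and Kobayashi [3]). *From a word grammar of order $n+1$ for $L\subseteq\Sigma^*$, one can construct a grammar $G$ of order $n$ with a binary terminal $\mathsf{br}$ and nullary terminals $\Sigma\cup\{\mathsf e\}$ such that $L$ is the set of yields of $\mathsf T(G)$. The yield of a tree is its sequence of leaves, with $\mathsf e$ erased.*

We also recall the standard product construction, because we need it to preserve the order.

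**Lemma 8.** *Order-3 languages are effectively closed under intersection with regular languages.*

*Proof.* Take a complete deterministic automaton with states $1,\dots,q$ and transition function $\delta$. Translate types by $o'=o$ and $(\sigma\to\tau)'=(\sigma')^q\to\tau'$. This preserves orders.

For each state $p$, translate a term $t$ into a term $t_p$ as follows. Each symbol gets a copy indexed by $p$, and $(s\,t)_p=s_p\,t_1\cdots t_q$. A rule $F\bar x\to t$ gives the rules $(F\bar x)_p\to t_p$. The copies of terminals are new nonterminals, with rules $a_p\,x_1\cdots x_q\to a\,x_{\delta(p,a)}$ and, for accepting $p$, $\mathsf e_p\to\mathsf e$.

The translation commutes with substitution. By induction on derivations, for closed $t:o$, the term $t_p$ derives $w$ if and only if $t$ derives $w$ and the automaton accepts $w$ from $p$. The start symbol is $S_p$ for the initial state $p$. ∎

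## 3 Affine hulls of order-2 tree languages

### 3.1 Filtered interpretations

Let $V=\mathbb Q^n$, and give its coordinates positive integer weights $\omega_1,\dots,\omega_n$. For a finite set $I$, a polynomial map $V^I\to V$ is *filtered* if its $j$-th component has weighted degree at most $\omega_j$ for each $j$. Here the $\ell$-th coordinate of every argument has weight $\omega_\ell$. Two properties are immediate:

- Projections are filtered, and compositions of filtered maps are filtered.
- For fixed $I$, the filtered maps form a finite-dimensional $\mathbb Q$-vector space with an explicit monomial basis.

A *filtered interpretation* assigns to each terminal $a$ of rank $r$ a map $\hat a\colon V^r\to V$ that is both filtered and multi-affine. Each terminal tree $t$ then has a value $\operatorname{val}(t)\in V$.

**Proposition 9.** *Given a grammar $G$ of order 2 and a filtered interpretation, one can compute a finite set whose affine hull is $\operatorname{aff}\operatorname{val}(\mathsf T(G))$.*

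We first derive its consequences.

**Corollary 10.** *Given an order-3 language $L$ and $d\ge1$, one can compute $\operatorname{aff}\Psi_d(L)$.*

*Proof.* Take the order-2 grammar from Theorem 7. Index the coordinates of $V$ by the words $u$ with $1\le|u|\le d$, and give $u$ weight $|u|$. Put $\hat a=\Psi_d(a)$ for $a\in\Sigma$, put $\hat{\mathsf e}=0$, and let

$$\widehat{\mathsf{br}}(x,y)_u=\sum_{u=u'u''}x_{u'}\,y_{u''},\qquad\text{where }x_\varepsilon=y_\varepsilon=1.$$

This is a filtered interpretation. By (2), a tree with yield $w$ has value $\Psi_d(w)$. Apply Proposition 9. ∎

*Proof of Corollary 3.* Using (3), compute $d$ and an affine function $f$ such that the given polynomial expression equals $f(\Psi_d(w))$ for every word $w$. Then check whether $f$ vanishes on $\operatorname{aff}\Psi_d(L)$. ∎

*Proof of Theorem 4.* Convert the indexed grammar into a word grammar of order 2 [9]. Give all coordinates weight 1, and put $\hat a(x)=\mu(a)x$ and $\hat{\mathsf e}=\beta$. A word $w$ then has value $\mu(w)\beta$. Check whether $x\mapsto\alpha^\top x$ vanishes on the finite set from Proposition 9. ∎

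The rest of this section proves Proposition 9. Fix $G$ and the interpretation. Add a rule $F\bar x\to F\bar x$ for each nonterminal $F$, which does not change $\mathsf T(G)$.

### 3.2 Finite approximations

An *expression* is a simply typed $\lambda$-term whose constants are the terminals, a choice operator $+:o^2\to o$, and $\bot:o$. We identify $\beta$-convertible expressions. If an expression has type $o$ and its free variables have order at most 1, then its normal form contains no $\lambda$. Indeed, its head is a constant or a free variable, so its arguments again have type $o$. We regard such normal forms as finite trees.

A closed expression $M:o$ denotes a finite set $[\![M]\!]\subseteq V$, defined on its normal form by

$$[\![\bot]\!]=\emptyset,\qquad[\![s+t]\!]=[\![s]\!]\cup[\![t]\!],\qquad[\![a\,t_1\cdots t_r]\!]=\hat a([\![t_1]\!]\times\dots\times[\![t_r]\!]).\tag{5}$$

For a nonterminal $F$ with rules $F\bar x\to t_1,\dots,F\bar x\to t_s$, define closed expressions

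$$F^0=\lambda\bar x.\bot,\qquad F^{i+1}=\lambda\bar x.(t_1+\dots+t_s)[H:=H^i\text{ for all nonterminals }H].\tag{6}$$

These are the usual finite approximations of the grammar (cf. [9]), and

$$\operatorname{val}(\mathsf T(G))=\bigcup_{i\ge0}[\![S^i]\!].\tag{7}$$

To see this, note that a derivation step amounts to outermost $\beta$-reduction followed by the choice of a summand. A derivation of length at most $i$ can therefore be performed from $S^i$ without unfolding any $F^0$. Conversely, outermost reduction computes the normal form of $S^i$, and erasing superscripts turns any choice of summands that avoids $\bot$ into a derivation. Because of the added rules, the union in (7) is ascending.

For closed expressions $M,M'$ of type $\sigma_1\to\dots\to\sigma_m\to o$, write $M\approx M'$ if

$$\operatorname{aff}[\![M\,N_1\cdots N_m]\!]=\operatorname{aff}[\![M'N_1\cdots N_m]\!]$$

for all closed expressions $N_j:\sigma_j$.

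**Lemma 11.** *If $F^i\approx F^{i+1}$ for all nonterminals $F$, then $\operatorname{aff}\operatorname{val}(\mathsf T(G))=\operatorname{aff}[\![S^i]\!]$.*

*Proof.* We show that $\approx$ is preserved by substitution, using a logical relation $\sim$ on closed expressions. At type $o$, let $\sim$ be $\approx$. At arrow types, let $M\sim M'$ if $N\sim N'$ implies $MN\sim M'N'$.

Every constant is related to itself. For terminals this is (4), for $+$ it follows from $\operatorname{aff}(X\cup Y)=\operatorname{aff}(\operatorname{aff}X\cup\operatorname{aff}Y)$, and for $\bot$ it is trivial. Induction on an expression $E$ with free variables $\bar z$ now gives

$$\bar N\sim\bar N'\ \Longrightarrow\ E[\bar z:=\bar N]\sim E[\bar z:=\bar N'].\tag{8}$$

In particular $\sim$ is reflexive, so $M\sim M'$ implies $M\approx M'$. Conversely, if $M\approx M'$ and $\bar N\sim\bar N'$ are full lists of arguments, then $M\bar N\approx M'\bar N\approx M'\bar N'$, using $M'\sim M'$. Thus $\sim$ and $\approx$ coincide.

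By (6) and (8), the hypothesis propagates to $F^j\approx F^{j+1}$ for all $j\ge i$ and all $F$. The lemma follows from (7). ∎

It remains to find an index $i$ that satisfies this hypothesis, which quantifies over infinitely many arguments.

### 3.3 Codes for first-order arguments

Let $N:o^r\to o$ be a closed expression, and let $X_1,\dots,X_r\subseteq V$ be finite. Define $N\langle\bar X\rangle$ by evaluating the normal form of $N\,y_1\cdots y_r$ according to (5), with $[\![y_j]\!]=X_j$. By (4), $\operatorname{aff}N\langle\bar X\rangle$ depends only on $N$ and the hulls $\operatorname{aff}X_j$.

The normal form can contain arbitrarily many occurrences of $y_j$, each choosing its own element of $X_j$. However, $n+1$ elements of $X_j$ suffice to span its affine hull. We must also record which arguments are used, since an unused argument may be empty. This suggests the following definition.

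For $U\subseteq\{1,\dots,r\}$, let $\mathcal F_U$ be the space of filtered maps $V^{U\times\{0,\dots,n\}}\to V$, and let $d_U=\dim\mathcal F_U$. A *code* $c$ of arity $r$ consists of

- a family $\mathcal U$ of subsets of $\{1,\dots,r\}$, called its *shape*, and
- maps $f_{U,0},\dots,f_{U,d_U}\in\mathcal F_U$ for each $U\in\mathcal U$.

It acts on finite sets by

$$c(\bar X)=\Big\{f_{U,\ell}(x)\ \Big|\ U\in\mathcal U,\ 0\le\ell\le d_U,\ x\in\prod_{j\in U}X_j^{\,n+1}\Big\}.\tag{9}$$

For $U=\emptyset$ the product has one element, and $\mathcal F_\emptyset=V$. For each arity there are finitely many shapes, and a code of a given shape is specified by a fixed number of rational coefficients.

**Lemma 12.** *For every closed expression $N:o^r\to o$ there is a code $c$ such that $\operatorname{aff}c(\bar X)=\operatorname{aff}N\langle\bar X\rangle$ for all finite $X_1,\dots,X_r\subseteq V$.*

We call $c$ a *code for $N$*.

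*Proof.* In the normal form of $N\bar y$, distribute terminals over $+$ and discard the summands containing $\bot$. This gives a finite set $\mathcal T$ of trees over the terminals and the variables $y_j$ with

$$N\langle\bar X\rangle=\bigcup_{t\in\mathcal T}t\langle\bar X\rangle,$$

where $t\langle\bar X\rangle$ is again evaluated by (5). Let $U(t)$ be the set of $j$ such that $y_j$ occurs in $t$.

Replace each occurrence of each $y_j$ in $t$ by one of the vector variables $x_{j,0},\dots,x_{j,n}$. The resulting tree defines a map in $\mathcal F_{U(t)}$, since filtered maps compose. Let $\Phi_U$ be the finite set of maps obtained from all such replacements in all $t\in\mathcal T$ with $U(t)=U$. Put

$$\Phi(\bar X)=\Big\{f(x)\ \Big|\ U\subseteq\{1,\dots,r\},\ f\in\Phi_U,\ x\in\prod_{j\in U}X_j^{\,n+1}\Big\}.$$

We claim that $\operatorname{aff}\Phi(\bar X)=\operatorname{aff}N\langle\bar X\rangle$. Clearly $\Phi(\bar X)\subseteq N\langle\bar X\rangle$. For the converse, take $t\in\mathcal T$ with $t\langle\bar X\rangle\neq\emptyset$. Then $X_j\ne\emptyset$ for each $j\in U(t)$. For these $j$, choose $Y_j=\{x_{j,0},\dots,x_{j,n}\}\subseteq X_j$, with repetitions allowed, such that $\operatorname{aff}Y_j=\operatorname{aff}X_j$. For the other $j$, put $Y_j=X_j$. Each element of $t\langle\bar Y\rangle$ arises by choosing some $x_{j,\ell}$ at each occurrence of each $y_j$, so it belongs to $\Phi(\bar X)$. By (4),

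$$\operatorname{aff}t\langle\bar X\rangle=\operatorname{aff}t\langle\bar Y\rangle\subseteq\operatorname{aff}\Phi(\bar X),$$

which proves the claim.

Now let $\mathcal U=\{U\mid\Phi_U\ne\emptyset\}$. For $U\in\mathcal U$, choose $f_{U,0},\dots,f_{U,d_U}\in\Phi_U$, again with repetitions allowed, whose affine hull in $\mathcal F_U$ contains $\Phi_U$. This defines a code $c$ that does not depend on $\bar X$. Evaluation at a fixed $x$ is linear on $\mathcal F_U$, so $c(\bar X)\subseteq\Phi(\bar X)\subseteq\operatorname{aff}c(\bar X)$. ∎

Since $G$ has order 2, each nonterminal $F$ has a type $\sigma_1\to\dots\to\sigma_m\to o$ with $\sigma_j=o^{r_j}\to o$. Let $t_{F,i}$ be the normal form of $F^iz_1\cdots z_m$. It is a tree in which $z_j$ has rank $r_j$. For any such tree $t$ and codes $\bar c=(c_1,\dots,c_m)$ of arities $r_1,\dots,r_m$, define $[\![t]\!]_{\bar c}$ by (5) and

$$[\![z_j\,t_1\cdots t_{r_j}]\!]_{\bar c}=c_j\big([\![t_1]\!]_{\bar c},\dots,[\![t_{r_j}]\!]_{\bar c}\big).$$

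**Lemma 13.** *If $c_j$ is a code for $N_j$ for each $j$, then $\operatorname{aff}[\![t_{F,i}]\!]_{\bar c}=\operatorname{aff}[\![F^iN_1\cdots N_m]\!]$.*

*Proof.* Write $t^*=t[\bar z:=\bar N]$. We show $\operatorname{aff}[\![t]\!]_{\bar c}=\operatorname{aff}[\![t^*]\!]$ by induction on $t$. The cases of $\bot$ and $+$ are clear, and terminals are handled by (4). For $t=z_j\,t_1\cdots t_r$ we have

$$\operatorname{aff}[\![t]\!]_{\bar c}=\operatorname{aff}N_j\big\langle[\![t_1]\!]_{\bar c},\dots,[\![t_r]\!]_{\bar c}\big\rangle=\operatorname{aff}N_j\big\langle[\![t_1^*]\!],\dots,[\![t_r^*]\!]\big\rangle=\operatorname{aff}[\![t^*]\!].$$

The first equality holds because $c_j$ is a code for $N_j$. The second uses the induction hypothesis and the fact that only the hulls of the arguments matter. The third holds because the normal form of $t^*$ is obtained by substituting those of $t_1^*,\dots,t_r^*$ into that of $N_j\bar y$. ∎

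### 3.4 Saturation

*Proof of Proposition 9.* Fix a nonterminal $F$ and a tuple $\mathfrak s$ of shapes for its arguments. There are finitely many such pairs. Introduce one indeterminate for each coefficient of a tuple of codes with shapes $\mathfrak s$. Let $R=R_{F,\mathfrak s}$ be the polynomial ring over $\mathbb Q$ in these indeterminates. It does not depend on $i$.

Evaluate $t_{F,i}$ by (5) and (9) over $R$, using the codes whose coefficients are the indeterminates. This computes a finite set $P_{F,\mathfrak s,i}\subseteq R^n$. The evaluation uses only unions and images of Cartesian products under polynomial maps, so it commutes with substituting numbers for the indeterminates. Thus, for codes $\bar c$ with shapes $\mathfrak s$ and coefficient vector $\gamma$,

$$[\![t_{F,i}]\!]_{\bar c}=\{p(\gamma)\mid p\in P_{F,\mathfrak s,i}\}.\tag{10}$$

By the added rule, $t_{F,i}$ is a summand of $t_{F,i+1}$. Hence $P_{F,\mathfrak s,i}\subseteq P_{F,\mathfrak s,i+1}$.

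Let $\mathcal M_{F,\mathfrak s,i}\subseteq R^{n+1}$ be the $R$-module generated by $\{(1,p)\mid p\in P_{F,\mathfrak s,i}\}$. The algorithm finds the least $i$ such that

$$\mathcal M_{F,\mathfrak s,i}=\mathcal M_{F,\mathfrak s,i+1}\quad\text{for all pairs }(F,\mathfrak s),$$

and returns $[\![S^i]\!]$. These equalities are decidable using Gröbner bases [11, Chapter 15]. Each of the finitely many chains of modules is eventually constant by Hilbert's Basis Theorem, so the algorithm terminates.

For correctness, take a nonterminal $F$ and closed arguments $\bar N$. By Lemma 12 they have codes $\bar c$, say with shapes $\mathfrak s$ and coefficients $\gamma$. For each $p\in P_{F,\mathfrak s,i+1}$ we can write

$$(1,p)=\sum_\ell q_\ell\cdot(1,p_\ell)\qquad\text{with }q_\ell\in R,\ p_\ell\in P_{F,\mathfrak s,i}.$$

Substituting $\gamma$ gives $\sum_\ell q_\ell(\gamma)=1$ and $p(\gamma)=\sum_\ell q_\ell(\gamma)p_\ell(\gamma)$. By (10), the sets $[\![t_{F,i}]\!]_{\bar c}$ and $[\![t_{F,i+1}]\!]_{\bar c}$ therefore have the same affine hull. Lemma 13 gives $F^i\approx F^{i+1}$, and Lemma 11 shows that the output is correct. ∎

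**Example.** Modules are needed here because dimension alone does not give termination. Consider the rules

$$F\,z\to z\,a,\qquad F\,z\to F\,(D\,z),\qquad D\,z\,x\to z\,(z\,x),$$

with $V=\mathbb Q$ and $\hat a=1$. If $z$ acts as $x\mapsto Zx$, then $F\,z$ produces $Z,Z^2,Z^4,\dots$. The vectors $(1,Z^{2^i})$ are linearly independent over $\mathbb Q$. Over $\mathbb Q[Z]$, the first two generate all the others, because $Z^2-Z$ divides $Z^{2^i}-Z$.

## 4 Slice closures of order-3 languages

For $m\ge1$ and $x,y\in\mathbb N$, write $x\equiv_m y$ if $x=y$, or if $x,y\ge m$ and $m$ divides $x-y$. Applied to each coordinate, this is a congruence of finite index on $(\mathbb N^k,+)$. We call its classes *$m$-cells*. They are effectively semilinear. If $m$ divides $m'$, then each $m'$-cell lies in an $m$-cell.

A set $K\subseteq\mathbb N^k$ is *flat on* $C\subseteq\mathbb N^k$ if $\operatorname{aff}(K\cap C)\cap C\subseteq K$. In that case $K$ is also flat on every subset of $C$.

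**Proposition 14.** *For every slice $K\subseteq\mathbb N^k$ there is an $m\ge1$ such that $K$ is flat on every $m$-cell.*

We show how this yields the main result before proving it.

*Proof of Theorems 1 and 2.* Let $X=\Psi_d(L)\subseteq\mathbb N^k$. For $m\ge1$, put

$$X_m=\bigcup_{C\text{ an }m\text{-cell}}\big(\operatorname{aff}(X\cap C)\cap C\big).$$

Clearly $X\subseteq X_m$. Moreover, $X_m$ is effectively semilinear. Indeed, by (2), the $m$-cell of $\Psi_d(wa)$ is determined by the letter $a$ and the $m$-cell of $\Psi_d(w)$. So $\Psi_d^{-1}(C)$ is effectively regular for each cell $C$. By Lemma 8 and Corollary 10, we can compute the affine hull of $X\cap C=\Psi_d(L\cap\Psi_d^{-1}(C))$.

The algorithm enumerates all pairs $(m,E)$ with $m\ge1$ and $E$ a finite subset of the recursively enumerable set $X$. For each pair, it computes $\mathcal S^\omega(E)$ by Theorem 6(ii) and tests whether

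$$X_m\subseteq\mathcal S^\omega(E).\tag{11}$$

When the test succeeds, it returns $\mathcal S^\omega(E)$. This is correct, because then $E\subseteq X\subseteq\mathcal S^\omega(E)$.

For termination, let $K=\mathcal S^\omega(X)$. Apply Theorem 6(i) to the slice closures of an ascending sequence of finite sets with union $X$. This gives a finite $E\subseteq X$ with $\mathcal S^\omega(E)=K$. Take $m$ from Proposition 14. For every $m$-cell $C$,

$$\operatorname{aff}(X\cap C)\cap C\subseteq\operatorname{aff}(K\cap C)\cap C\subseteq K.$$

Hence $(m,E)$ satisfies (11). This proves Theorem 2, and Theorem 1 is the case $d=1$. ∎

The remaining proof uses the monoids of periods of a slice, a tool that goes back to [10].

*Proof of Proposition 14.* We use induction on $k$, the case $k=0$ being trivial.

*Cells with large coordinates.* We first find $m_0\ge1$ such that $K$ is flat on every $m_0$-cell contained in $[m_0,\infty)^k$. If $K$ is disjoint from $[m_0,\infty)^k$ for some $m_0\ge1$, that number suffices. So assume that every finite subset of $\mathbb N^k$ has an upper bound in $K$.

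For $s\in K$, let $M_s=\{v\in\mathbb N^k\mid s+v\in K\}$. By the slice property, $M_s$ is a monoid. If $s\le s'$ are in $K$ and $v\in M_s$, then the slice property for $s$, $s+v$ and $s'$ gives $v\in M_{s'}$. Thus $M=\bigcup_{s\in K}M_s$ is a directed union of monoids, and $H=M-M$ is a subgroup of $\mathbb Z^k$.

We claim that $H\cap\mathbb N^k=M$. Let $g=v-v'\in\mathbb N^k$ with $v,v'\in M$, and choose $s$ with $v,v'\in M_s$. Then $s+v'$ and $s+v'+g$ both lie in $K$, so $g\in M_{s+v'}\subseteq M$. The other inclusion is clear.

It follows that $M$ is generated by its minimal nonzero elements. There are finitely many of them by Dickson's lemma, so $M=M_z$ for some $z\in K$. Therefore

$$\text{for all }y\in z+\mathbb N^k:\qquad y\in K\iff y-z\in H.\tag{12}$$

Let $W$ be the $\mathbb Q$-span of $H$. The group $(W\cap\mathbb Z^k)/H$ is finitely generated and torsion, hence finite. Let $m_0$ be a multiple of its order that exceeds all entries of $z$.

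Take an $m_0$-cell $C\subseteq[m_0,\infty)^k$ and a point $y\in\operatorname{aff}(K\cap C)\cap C$. Pick $s\in K\cap C$. By (12), $K\cap C\subseteq z+H$, so $y-s\in W$. Since $y$ and $s$ lie in the same cell, also $y-s\in m_0\mathbb Z^k$. Hence $y-s\in m_0(W\cap\mathbb Z^k)\subseteq H$. Thus $y-z\in H$, and (12) gives $y\in K$.

*The other cells.* Each remaining $m_0$-cell lies in a hyperplane $x_i=c$ with $c<m_0$. Intersecting $K$ with such a hyperplane and deleting coordinate $i$ gives a slice in $\mathbb N^{k-1}$. Induction provides a number $m_{i,c}$ for this slice. Let $m$ be a common multiple of $m_0$ and the finitely many $m_{i,c}$. Every $m$-cell is then contained in a set on which $K$ is flat. ∎

## 5 Undecidability and hardness

We prove Theorem 5. As in [14], we reduce from Hilbert's tenth problem. The use of a product of consecutive differences as a test is due to Boiret, Piórkowski and Schmude [5]. Xiao and Sun [23] implement such a product with functions on Church numerals.

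**Representing data.** Let $\kappa=o\to o$ and $\nu=\kappa\to\kappa$. A word is represented at type $\kappa$ by the function that prepends it. A number $n$ is represented at type $\nu$ by $\lambda f\,x.f^nx$. The safe rules

$$\mathsf{Zero}\,f\,x\to x,\qquad\mathsf{One}\,f\,x\to f\,x,$$
$$\mathsf{Add}\,m\,n\,f\,x\to m\,f\,(n\,f\,x),\qquad\mathsf{Mul}\,m\,n\,f\,x\to m\,(n\,f)\,x$$

express all polynomials with natural coefficients. For numerals $u,v$, the term $u\,a\,(v\,b\,\mathsf e)$ derives exactly $a^ub^v$. Below we omit trailing parameters that are appended to both sides of a rule.

**Iterating a map.** Let $D\in\mathbb Z[X_1,\dots,X_k]$ be nonzero. It is undecidable whether $D$ has a root in $\mathbb N^k$ [16]. Write $D^2=P-Q$, where $P$ and $Q$ have natural coefficients and degree at most $2\deg D$. For $x\in\mathbb N^k$, put

$$\pi(x)=\prod_{0\le j<P(x)}\big(j-Q(x)\big).$$

Then $\pi(x)=0$ if and only if $Q(x)<P(x)$, that is, $D(x)\neq0$. So it is undecidable whether $\pi$ vanishes on $\mathbb N^k$.

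Let $\rho\in\{\kappa,\nu\}$ have order $\ell$. Four terms of type $\rho^4\to\rho$ represent a map on quadruples of words or numbers. The identity is represented by four projections. The composition $g\circ h$ has components $\mathsf C\,g_j\,h_1\cdots h_4$, where

$$\mathsf C\,f\,h_1\cdots h_4\,y_1\cdots y_4\to f\,(h_1\,\bar y)\cdots(h_4\,\bar y).$$

Let $T$ be a map represented in this way. Introduce a nonterminal $F$ with a quadruple $g_\alpha$ of parameters for each monomial $X^\alpha$ of degree at most $2\deg D$. For a combination $A=\sum_\alpha n_\alpha X^\alpha$ of these monomials with $n_\alpha\in\mathbb N$, let $g^A$ be a composition containing $n_\alpha$ copies of each $g_\alpha$. If each $g_\alpha$ represents $T^{x^\alpha}$, then $g^A$ represents $T^{A(x)}$.

The start rule calls $F$ with $T$ for the constant monomial and the identity for all others. This corresponds to $x=0$. For each unit vector $e_i$, add the rule

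$$F\,(g_\alpha)_\alpha\to F\,\big(g^{(X+e_i)^\alpha}\big)_\alpha,$$

which replaces $x$ by $x+e_i$. Thus the reachable calls of $F$ correspond to the points $x\in\mathbb N^k$, and a final rule for $F$ can use $T^{P(x)}$ and $T^{Q(x)}$.

The grammar has order $\ell+2$. In the rules for $F$, all parameters have order $\ell+1$ and all arguments have order at most $\ell+1$. In the rule for $\mathsf C$, each compound argument has order $\ell$ and contains only parameters of order at least $\ell$. So these rules are safe.

*Proof of Theorem 5(a).* Take $\rho=\nu$ and the polynomial map

$$T(i,m,u,v)=(i+1,\ m,\ ui+vm,\ um+vi).$$

It multiplies $u-v$ by $i-m$. The first component of $T^{Q(x)}(0,0,0,0)$ is $Q(x)$. The last two components $u,v$ of $T^{P(x)}(0,Q(x),1,0)$ satisfy $u-v=\pi(x)$. Let the final rule output $a^ub^v$. This safe order-4 grammar satisfies (1) if and only if $\pi$ vanishes on $\mathbb N^k$. Since $\{(n,n)\mid n\in\mathbb N\}$ is a slice, computing the slice closure would decide (1). ∎

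*Proof of Theorem 5(b).* Take $\rho=\kappa$ and the following map on words over $\{a,b,\#\}$:

$$T(i,m,u,v)=(ia,\ m,\ uim\#,\ vb).$$

Its rules have only arguments of type $o$, so they are safe. The last component of $T^{Q(x)}(\varepsilon,\varepsilon,\varepsilon,\varepsilon)$ is $b^{Q(x)}$. The third component of $T^{P(x)}(\varepsilon,b^{Q(x)},\varepsilon,\varepsilon)$ is the concatenation of the blocks $a^jb^{Q(x)}\#$ for $0\le j<P(x)$. Let the final rule output this word. The grammar is safe and has order 3.

Consider the weighted automaton that starts with the row vector $(1,0)$, updates it by

$$a\colon(s,t)\mapsto(s,t+s),\qquad b\colon(s,t)\mapsto(s,t-s),\qquad\#\colon(s,t)\mapsto(t,0),$$

and outputs the first coordinate. A block $a^jb^q\#$ sends $(s,0)$ to $(s(j-q),0)$. So the word generated for $x$ has value $\pi(x)$. ∎

*Proof of Theorem 5(c).* The zeroness problem for polynomial automata is not primitive recursive [4]. Its input consists of $v\in\mathbb Q^n$, polynomial maps $p_1,\dots,p_m\colon\mathbb Q^n\to\mathbb Q^n$ and a polynomial $q$. It asks whether $q$ vanishes on all vectors reachable from $v$ by applying the $p_j$.

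Represent the rational number $(r-s)/t$ by $(r,s,t)\in\mathbb N^3$ with $t>0$. Sums and products are then given by

$$(rt'+r't,\ st'+s't,\ tt')\qquad\text{and}\qquad(rr'+ss',\ rs'+sr',\ tt').$$

Take a nonterminal with $3n$ parameters of type $\nu$, initialized to represent $v$. Give it one recursive rule for each $p_j$. A final rule computes a triple $(r,s,t)$ for the value of $q$ and outputs $a^rb^s$. This safe order-3 grammar satisfies (1) if and only if the instance is positive, and its construction is primitive recursive. Finally, (1) can be checked in polynomial time from a semilinear representation of the slice closure. ∎

## 6 Conclusion

Slice closures of higher-order languages are computable exactly up to order 3, with or without safety. The same boundary holds for inclusion (1) and for polynomial equations on Parikh images. For arbitrary weighted automata, the last decidable order is 2.

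Two questions about complexity remain. The first, from [7], is the complexity of slice closures of indexed languages, to which our lower bound does not apply. The second is whether order 3 admits an Ackermannian upper bound. Obtaining one from our algorithm would require bounds on the module chains in Section 3.4, on the pair $(m,E)$ in Section 4, and on computing slice closures of finite sets.
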